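\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]
  {\renewcommand{\restatedname}{#1}\begin{restatedinner}}
  {\end{restatedinner}}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hbin}{H_{\mathrm{bin}}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
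\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\title{The Sharp Threshold for DP-Coloring from Random Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a random $k$-fold DP-cover of a graph, each vertex has $k$ colors and each edge carries a uniformly random perfect matching of forbidden pairs of colors. Bernshteyn, Dominik, Kaul, and Mudrock conjectured that an $n$-vertex graph of maximum density $\rho$ becomes colorable from such a cover at $k=(1+o(1))\rho/\ln\rho$ whenever $\rho\geq\ln^{\omega(1)}n$, and they proved this for $\rho\geq n^{1-o(1)}$. We prove their conjecture. More precisely, for every graph and every $k$, the probability that there is no coloring is at most $6n\exp(-cke^{-\rho/k})$, where $c>0$ is an absolute constant. The resulting sufficient condition $ke^{-\rho/k}\geq C\ln n$ is best possible up to the value of $C$, and it gives the optimal exponent of the logarithm in the conjecture. For nearly regular graphs, we show that the sharp threshold persists down to $\rho\geq\ln^{1+\delta}n$. We also show that $\rho/\ln\rho$ is the sharp threshold for fractional DP-coloring as $\rho\to\infty$, with no restriction on $n$.
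\end{abstract}

\section{Introduction}

\subsection{Terminology and notation}

\noindent Graphs are finite and simple and have at least one vertex. We write $[k]=\{1,\ldots,k\}$, and $G[S]$ denotes the subgraph of $G$ induced by $S$. The maximum degree of $G$ is $\Delta(G)$, and its \emph{maximum density} is
\[
\rho(G)\,=\,\max_{\emptyset\neq S\subseteq V(G)}\frac{|E(G[S])|}{|S|}.
\]
By a theorem of Hakimi~\cite{Hak}, $G$ has an orientation with all out-degrees at most $\lceil\rho(G)\rceil$. If we insist on an acyclic orientation, the least possible maximum out-degree is the \emph{degeneracy} of $G$, which lies between $\rho(G)$ and $2\rho(G)$.

A \emph{down-set} is a nonempty family of sets that is closed under taking subsets. A \emph{$\beta$-random subset} of a set contains each element independently with probability $\beta$. We use two standard tail bounds. If $Z$ is a sum of at most $m$ independent random variables with values in $[0,c]$, then $\P(Z\geq\E Z+t)\leq\exp(-2t^2/(mc^2))$ for $t>0$ (Hoeffding's inequality). If $Z$ is binomial with mean at most $\mu$, then $\P(Z\geq2\mu)\leq e^{-\mu/3}$ (Chernoff's inequality).

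\subsection{DP-coloring}

\noindent DP-coloring, or correspondence coloring, is an extension of list coloring due to Dvo\v{r}\'ak and Postle~\cite{DP}. A \emph{$k$-fold cover} of $G$ is a pair $(L,H)$ of the following kind. The \emph{lists} $L(v)$, $v\in V(G)$, are disjoint sets of size $k$, whose elements we call \emph{colors}. The graph $H$ has the colors as its vertices, and its edge set consists of one matching between $L(u)$ and $L(v)$ for each $uv\in E(G)$.

A \emph{partial transversal} is a set $T$ of colors with at most one element in each list. Its \emph{support} is $\{v:T\cap L(v)\neq\emptyset\}$, and it is a \emph{transversal} if its support is $V(G)$. A coloring of $G$ from the cover is a transversal that is independent in $H$. The \emph{DP-chromatic number} $\chi_{DP}(G)$ is the least $k$ for which every $k$-fold cover has an independent transversal.

Bernshteyn proved that $\chi_{DP}(G)=\Omega(\rho/\ln\rho)$ for graphs of maximum density $\rho$~\cite{B16}, and that $\chi_{DP}(G)\leq(1+o(1))\Delta/\ln\Delta$ for triangle-free graphs of maximum degree $\Delta$~\cite{B19}. A recent preprint~\cite{OAI} gives the bound $O_r(\Delta/\ln\Delta)$ for $K_r$-free graphs. Since $\Delta\geq2\rho$, bounds of this type do not reach $(1+o(1))\rho/\ln\rho$, even for regular graphs.

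\subsection{Random DP-covers}

\noindent The \emph{random $k$-fold cover} $\mathcal H(G,k)$ has lists $L(v)=\{v\}\times[k]$, and its matchings are independent, uniformly random perfect matchings. Following Bernshteyn, Dominik, Kaul, and Mudrock~\cite{BDKM}, we call $G$ \emph{$k$-DP-colorable with probability $p$} if $\mathcal H(G,k)$ has an independent transversal with probability $p$.

Dvo\v{r}\'ak and Yepremyan~\cite{DY} showed that for $K_n$ this probability tends to $1$ for some $k=\Theta(n/\ln n)$. General graphs were studied in~\cite{BDKM}. Let $G$ have $n$ vertices and large maximum density $\rho$. A first moment computation shows that a coloring is unlikely to exist when $k\leq\rho/\ln\rho$ \cite[Proposition~1.1]{BDKM}. Two positive results are proved there. A second moment computation applies when $\rho\geq n^{1-s}$ with $s<1/3$, and it loses a factor of $(1-s)/(1-2s)$ in $k$ \cite[Theorem~1.2]{BDKM}. A greedy algorithm applies at polylogarithmic densities, but it is governed by the degeneracy and may therefore lose a factor of $2$ \cite[Theorem~1.3]{BDKM}.

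Conjecture~1.4 of~\cite{BDKM} asserts that neither loss is necessary. It states that for each $\epsilon>0$ there is $C$ such that, if $n$ is large, $\rho\geq\ln^Cn$, and $k\geq(1+\epsilon)\rho/\ln\rho$, then $G$ is $k$-DP-colorable with probability at least $1-\epsilon$. We are not aware of any later progress on this conjecture.

\subsection{Outline of the main results}

\subsubsection{DP-colorability and maximum density}

\noindent Table~\ref{tab} compares our results with the earlier ones.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
Assumption on $G$ & Cover size & Probability & Reference\\
\hline
$\rho\geq\exp(e/\epsilon)$ & $k\leq\rho/\ln\rho$ & $\leq\epsilon$ & \cite[Prop.~1.1]{BDKM}\\
$\rho\geq n^{1-s}$, $0\leq s<1/3$ & $k\geq(1+\epsilon)\frac{1-s}{1-2s}\,\rho/\ln\rho$ & $\geq1-\epsilon$ & \cite[Thm.~1.2]{BDKM}\\
$\rho\geq\ln^{2/\epsilon}n$ & $k\geq2(1+\epsilon)\rho/\ln\rho$ & $\geq1-\epsilon$ & \cite[Thm.~1.3]{BDKM}\\
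\hline
$\rho\geq\ln^Cn$, $C>1+1/\epsilon$ & $k\geq(1+\epsilon)\rho/\ln\rho$ & $\geq1-1/n$ & Cor.~\ref{cor:conj}\\
regular, $\rho\geq\ln^Cn$, $C>1$ & $k\geq(1+\epsilon)\rho/\ln\rho$ & $\geq1-1/n$ & Thm.~\ref{thm:regular}\\
\hline
\end{tabular}
\caption{Bounds on the probability of $k$-DP-colorability, for fixed $\epsilon\in(0,1/2)$ and large $n$.}
\label{tab}
\end{table}

Our main theorem holds for every graph and every cover size.

\begin{thm}\label{thm:main}
Let $G$ be a graph with $n$ vertices and maximum density $\rho$, and let $k$ be a positive integer. Then $G$ is $k$-DP-colorable with probability at least
\[
1-6n\exp\left(-\frac{ke^{-\rho/k}}{40000}\right).
\]
\end{thm}

We have not optimized the constants. The greedy argument in \cite[\S4]{BDKM} gives a bound of the same shape with the degeneracy in place of $\rho$. Thus Theorem~\ref{thm:main} says, in effect, that an arbitrary orientation is as good as an acyclic one. In particular, a coloring exists with probability tending to $1$ once $ke^{-\rho/k}\geq10^5\ln n$.

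In \S\ref{sec:lower} we show that only the constant in this condition can be improved. The examples are complete bipartite graphs $K_{d,n-d}$. Their maximum density is $d(n-d)/n$, which lies strictly between $d-1$ and $d$ when $1\leq d<\sqrt n$.

\begin{pro}\label{pro:lower}
Let $n$ be sufficiently large, and let $d$ and $k$ be positive integers with $2k\leq d\leq n^{1/5}$ and $ke^{-d/k}\leq(\ln n)/12$. Then $K_{d,n-d}$ is $k$-DP-colorable with probability at most $\exp(-n^{1/4})$.
\end{pro}

Together, these results prove \cite[Conjecture~1.4]{BDKM} and determine exactly which exponents $C$ are valid in it.

\begin{cor}\label{cor:conj}
Fix $\epsilon>0$ and $C>0$, and let $n$ be sufficiently large.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $C>1+1/\epsilon$, then every $n$-vertex graph of maximum density $\rho\geq\ln^Cn$ is $k$-DP-colorable with probability at least $1-1/n$ for all integers $k\geq(1+\epsilon)\rho/\ln\rho$.
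\item If $C\leq1+1/\epsilon$, then some $n$-vertex graph of maximum density $\rho\geq\ln^Cn$ is $k$-DP-colorable with probability at most $1/n$ for some integer $k\geq(1+\epsilon)\rho/\ln\rho$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:main} and Corollary~\ref{cor:conj} are proved in \S\ref{sec:main}. We declare one color in each list to be \emph{auxiliary} and erase all conflicts between auxiliary colors, so that a coloring trivially exists. We then admit the other colors in small random batches. Up to a small error, each batch halves the expected number of auxiliary colors that a coloring must use. The maximum density enters because erasing the conflicts among $s$ auxiliary colors increases probabilities by a factor of at most about $e^{\rho s/k}$. The proof does not provide an efficient algorithm.

The halving step adapts the minimal fragment argument of Park and Pham~\cite{PP}, which builds on work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ} and of Frankston, Kahn, Narayanan, and Park~\cite{FKNP}. Bell~\cite{Bell} obtained exponentially small failure probabilities in that setting, and Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ} interpreted the method through planted solutions. It has been applied to coloring from random lists, for example in~\cite{AK}. Such applications start from a well-spread family of proper colorings. Here the existence of even one coloring is in question, and the symmetry of the random cover takes the place of spreadness.

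The graphs in Proposition~\ref{pro:lower} have vertices of very large degree. If the degrees are not much larger than the density, the exponent $1+1/\epsilon$ can be lowered to essentially $1$.

\begin{thm}\label{thm:regular}
For all $\epsilon\in(0,1)$ and $\eta\in(0,\epsilon/6)$ there is $\rho_0$ with the following property. Let $G$ be an $n$-vertex graph with maximum density $\rho\geq\rho_0$ and $\Delta(G)\leq\rho^{1+\eta}$, and let $k\geq(1+\epsilon)\rho/\ln\rho$ be an integer. Then $G$ is $k$-DP-colorable with probability at least $1-n\exp(-\rho^{1-5\eta})$.
\end{thm}

The proof, given in \S\ref{sec:signed}, adds a second moment argument with signed weights. That argument is close in spirit to the method of Li~\cite{Li} for spread measures, which Fang and Wang~\cite{FW} used to prove Talagrand's thinning conjecture; see also Park and Talagrand~\cite{PT}. We prove the version we need in full.

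\subsubsection{Threshold functions}

\noindent Let $\mathcal G=(G_\lambda)_{\lambda\in\mathbb N}$ be a sequence of graphs. Given positive integers $k_\lambda$, let $p_\lambda$ be the probability with which $G_\lambda$ is $k_\lambda$-DP-colorable. As in~\cite{BDKM}, we call $t$ a \emph{DP-threshold function} for $\mathcal G$ if $p_\lambda\to0$ whenever $k_\lambda/t(\lambda)\to0$, and $p_\lambda\to1$ whenever $k_\lambda/t(\lambda)\to\infty$. It is \emph{sharp} if these conclusions already follow from $\limsup k_\lambda/t(\lambda)<1$ and $\liminf k_\lambda/t(\lambda)>1$, respectively.

By \cite[Theorem~5.1]{BDKM}, the function $\rho/\ln\rho$ is a DP-threshold function when $\rho\geq\ln^{\omega(1)}n$, and it is sharp when $\rho\geq n^{1-o(1)}$. Question~1.8 of that paper asks when these two conclusions hold. The next theorem, proved in \S\ref{sec:thresholds}, gives the optimal answer in terms of the ratio $\ln\rho/\ln\ln n$.

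\begin{thm}\label{thm:threshold}
Let $G_\lambda$ have $n_\lambda$ vertices and maximum density $\rho_\lambda\to\infty$. Set $c_\lambda=\ln\rho_\lambda/\ln\ln n_\lambda$ and $t(\lambda)=\rho_\lambda/\ln\rho_\lambda$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $\liminf c_\lambda>1$, then $t$ is a DP-threshold function.
\item If $c_\lambda\to\infty$, then $t$ is a sharp DP-threshold function.
\item If $\liminf c_\lambda>1$ and $\Delta(G_\lambda)\leq\rho_\lambda^{1+o(1)}$, then $t$ is a sharp DP-threshold function.
\item For each $c\in[1,\infty)$ there is a sequence with $c_\lambda\to c$ for which $t$ is not a sharp DP-threshold function. For $c=1$, it can be chosen so that $t$ is not a DP-threshold function at all.
\end{enumerate}
\end{thm}

Part (i) can also be extracted from the greedy argument of~\cite{BDKM}. Part (iii) shows that $d/(2\ln d)$ is a sharp DP-threshold function for every sequence of $d$-regular graphs with $n\to\infty$ and $d\geq\ln^{1+\delta}n$, where $\delta>0$ is fixed. Part (iv) comes from a family whose threshold we can locate precisely.

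\begin{cor}\label{cor:bip}
Let $d=d(n)\leq n^{1/5}$ be integers with $d/\ln n\to\infty$. Then $d/\ln(d/\ln n)$ is a sharp DP-threshold function for the sequence $(K_{d,n-d})_n$.
\end{cor}

Even for regular graphs, some lower bound on the degree is necessary. In \cite[Proposition~1.5]{BDKM}, disjoint unions of cliques of degree $d=\ln^{1/3-o(1)}n$ are shown to need $k>d$. We leave the remaining range open.

\begin{ques}
\normalfont What is the infimum of the numbers $C$ such that $d/(2\ln d)$ is a sharp DP-threshold function for all sequences of $d$-regular graphs with $n\to\infty$ and $d\geq\ln^Cn$? It lies in $[1/3,1]$.
\end{ques}

\subsubsection{Fractional DP-coloring}

\noindent Fractional DP-coloring was introduced by Bernshteyn, Kostochka, and Zhu~\cite{BKZ}. A \emph{$b$-fold transversal} of a cover contains exactly $b$ colors from each list. For real $k\geq1$, let $p^*(G,k)$ be the supremum, over positive integers $a\geq b$ with $a/b\leq k$, of the probability that $\mathcal H(G,a)$ has an independent $b$-fold transversal.

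For large $\rho$, it is known that $p^*(G,k)\leq\epsilon$ if $k\leq\rho/\ln\rho$, and that $p^*(G,k)\geq1-\epsilon$ if $k\geq(1+\epsilon)d/\ln d$, where $d$ is the degeneracy \cite[Proposition~1.9 and Theorem~1.10]{BDKM}. For worst-case covers, the ratio $(1+o(1))d/\ln d$ suffices for bipartite graphs~\cite{BKZ}, and Dhawan, Nguyen, and Rathi~\cite{DNR} showed that $(4+o(1))d/\ln d$ suffices for triangle-free graphs. In \S\ref{subsec:frac} we close the gap for random covers of arbitrary graphs.

\begin{thm}\label{thm:frac}
For every $\epsilon>0$ there is $\rho_0$ such that, if $G$ has maximum density $\rho\geq\rho_0$ and $k\geq(1+\epsilon)\rho/\ln\rho$, then $p^*(G,k)=1$.
\end{thm}

\section{Bipartite graphs with low probability of DP-colorability}\label{sec:lower}

\noindent The lower bound is a union bound over the colorings of the smaller side, combined with a coupon collector estimate. Random covers of complete bipartite graphs were used in a similar way by Cambie and Kang~\cite{CK}.

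\begin{restated}{Proposition~\ref{pro:lower}}
Let $n$ be sufficiently large, and let $d$ and $k$ be positive integers with $2k\leq d\leq n^{1/5}$ and $ke^{-d/k}\leq(\ln n)/12$. Then $K_{d,n-d}$ is $k$-DP-colorable with probability at most $\exp(-n^{1/4})$.
\end{restated}

\begin{proof}
Let $q$ be the probability that $d$ independent uniform samples from $[k]$ include every element of $[k]$. Fix a color for each of the $d$ vertices on the smaller side. Each vertex on the larger side then has all of its colors blocked with probability $q$, independently of the others. Hence a coloring exists with probability at most $k^d(1-q)^{n-d}$.

To estimate $q$, put $s=d/k-1\geq1$ and take the first $N$ terms of an infinite sequence of samples, where $N$ is an independent Poisson variable with mean $ks$. The numbers of occurrences of the elements of $[k]$ are then independent Poisson variables with mean $s$. So the event $\mathcal C$ that all elements occur satisfies
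\[
\P(\mathcal C)\,=\,(1-e^{-s})^k\,\geq\,\exp(-2ke^{-s})\,=\,\exp(-2e\cdot ke^{-d/k})\,\geq\,n^{-1/2}.
\]
Moreover, $\E(N\mid\mathcal C)=ks/(1-e^{-s})\leq k(s+1)=d$, so Markov's inequality gives $\P(N\leq d\mid\mathcal C)\geq1/(d+1)$. It follows that $q\geq\P(\mathcal C,\,N\leq d)\geq n^{-1/2}/(d+1)$. For large $n$ we conclude that
\[
k^d(1-q)^{n-d}\,\leq\,\exp\left(n^{1/5}\ln n-n^{3/10}/4\right)\,\leq\,\exp(-n^{1/4}).\qedhere
\]
\end{proof}

\section{DP-colorability based on maximum density}\label{sec:main}

\subsection{Removing auxiliary colors}

\noindent The main lemma of this section will be used twice, so we state it in some generality. Let $V$ be a set of size $n\geq1$, and let $L(v)$, $v\in V$, be disjoint finite lists. Suppose that the set of all colors is partitioned as $U_0\cup X\cup Y$, where $U_0$ may be empty and
\[
|X\cap L(v)|=x\geq1\quad\text{and}\quad|Y\cap L(v)|=y\geq1\qquad\text{for all }v\in V.
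\]
The colors in $Y$ are \emph{auxiliary}. Let $H$ be a random graph on the set of colors. We call $H$ \emph{symmetric} if its distribution is invariant under all permutations of the colors that map each list to itself. Let $H^-$ be obtained from $H$ by deleting every edge with both ends in $Y$. Finally, fix a down-set $\cS\subseteq2^V$, and call $T$ \emph{admissible} if it is a partial transversal contained in $Y$ whose support belongs to $\cS$.

\begin{lem}\label{lem:removal}
Suppose that $H$ is symmetric. Let $\Lambda\geq1$, and let $\cA$ be an event determined by $H$ with the following properties.
\begin{enumerate}[label={\normalfont(A\arabic*)}]
\item\label{A1} If $\cA$ occurs, then $H^-[U_0\cup T]$ has an independent transversal for some admissible $T$.
\item\label{A2} For every admissible $T$ and every graph $F$ on $U_0\cup X\cup T$,
\[
\P\big(\cA,\ H^-[U_0\cup X\cup T]=F\big)\,\leq\,\Lambda^{|T|}\,\P\big(H[U_0\cup X\cup T]=F\big).
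\]
\end{enumerate}
Then the probability that $H$ has no independent transversal is at most
\[
2\,\P(\overline{\cA})+4n\exp\left(-\frac{x}{1000\,y\Lambda}\right).
\]
\end{lem}

\begin{proof}
Set $\gamma=160y\Lambda/x$. If $\gamma>1/4$, the stated bound exceeds $4e^{-0.64}>1$. We may therefore assume that $\gamma\leq1/4$. Let $N=\lfloor1/(4\gamma)\rfloor$, and let $W_1,\ldots,W_N$ be $\gamma$-random subsets of $X$, independent of each other and of $H$. Put $U_t=U_0\cup W_1\cup\cdots\cup W_t$.

Call a set of colors \emph{light} if it contains at most $x/2$ elements of $X\cap L(v)$ for each $v$. Let $\cB$ be the event that $\cA$ occurs and $U_N$ is light. The colors of $X$ belong to $U_N$ independently, each with probability at most $N\gamma\leq1/4$. By Hoeffding's inequality,
\begin{equation}\label{eq:delta}
\delta\,:=\,\P(\overline{\cB})\,\leq\,\P(\overline{\cA})+ne^{-x/8}.
\end{equation}

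Let $Q_t$ be the least size of an admissible $T$ such that $H^-[U_t\cup T]$ has an independent transversal, with $Q_t=\infty$ if there is no such $T$. By \ref{A1}, on $\cB$ we have $Q_t\leq Q_0\leq n$. Since $H^-[U_t]=H[U_t]$, we have $Q_t=0$ if and only if $H[U_t]$ has an independent transversal.

\begin{cl}\label{cl:step}
For all $t\in[N]$ and all integers $j\geq1$,
\[
\P\big(\cB,\ Q_{t-1}<4j,\ Q_t\geq j\big)\,\leq\,5^{-j}\,\P(Q_{t-1}>0).
\]
\end{cl}

We first deduce the lemma from the claim. Let $m_t=\sum_{j\geq1}\P(\cB,\,Q_t\geq j)$, which is the expectation of $Q_t$ restricted to $\cB$. Then $m_0\leq n$ and $\P(Q_t>0)\leq m_t+\delta$. Summing Claim~\ref{cl:step} over $j$ gives
\[
m_t\,\leq\,\sum_{j\geq1}\P(\cB,\,Q_{t-1}\geq4j)+\frac14\,\P(Q_{t-1}>0)\,\leq\,\frac{m_{t-1}}4+\frac{m_{t-1}+\delta}4.
\]
By induction, $m_N\leq2^{-N}n+\delta/2$, and hence $\P(Q_N>0)\leq2^{-N}n+3\delta/2$. Since $N\geq x/(640y\Lambda)-1$, we have $2^{-N}\leq2\exp(-x/(1000y\Lambda))$. Together with \eqref{eq:delta}, this yields the lemma.

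It remains to prove Claim~\ref{cl:step}. We condition on $U_{t-1}=U$, which does not change the distribution of $(H,W_t)$. Write $\pi(W)=\P(W_t=W)$ for $W\subseteq X$. For a graph $F$ on the set of colors and a set $Z$ of colors, let
\[
\cI(F,Z)\,=\,\{I:\ I\text{ is an independent transversal of }F,\ \ I\subseteq U\cup Z,\ \ |I\setminus U|\leq4j\}.
\]
Say that a partial transversal $T$ is \emph{$W$-critical in $F$} if $T$ is disjoint from $U\cup W$, the family $\cI(F,W\cup T)$ is nonempty, and every member of this family contains $T$. For fixed $W$ and $T$, this property depends only on $F[U\cup W\cup T]$.

\smallskip
\emph{Step 1: finding a critical set.} Suppose that the event in the claim occurs, and let $W=W_t$. Then $\cA$ occurs and $U\cup W$ is light. Since $Q_{t-1}<4j$, there is an admissible $T$ with $\cI(H^-,W\cup T)\neq\emptyset$. Choose an inclusion-minimal one. Each $I\in\cI(H^-,W\cup T)$ also belongs to $\cI(H^-,W\cup(I\cap T))$, and $I\cap T$ is admissible, so $I\supseteq T$ by minimality. Thus $T$ is $W$-critical in $H^-$. Also $|T|\geq Q_t\geq j$. By the union bound and \ref{A2}, the conditional probability of the event in the claim is at most
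\begin{equation}\label{eq:step1}
\sum_{\substack{W\subseteq X\\ U\cup W\text{ light}}}\pi(W)\sum_{\substack{T\text{ admissible}\\|T|\geq j}}\Lambda^{|T|}\,\P(T\text{ is $W$-critical in }H).
\end{equation}

\emph{Step 2: moving the critical set into $X$.} Fix $W$ such that $U\cup W$ is light. Let $T$ and $T'$ be partial transversals with the same support $S$, both disjoint from $U\cup W$. Exchanging their elements list by list fixes $U\cup W$ pointwise. As $H$ is symmetric, $T$ and $T'$ are equally likely to be $W$-critical in $H$. There are at most $y^{|S|}$ admissible sets with support $S$, and there are at least $(x/2)^{|S|}$ partial transversals in $X\setminus(U\cup W)$ with support $S$. Hence \eqref{eq:step1} is at most
\[
\sum_{(W,T)}\pi(W)\left(\frac{2y\Lambda}{x}\right)^{|T|}\P(T\text{ is $W$-critical in }H),
\]
where the sum is over all $W\subseteq X$ and all partial transversals $T\subseteq X\setminus(U\cup W)$ with $|T|\geq j$. For these pairs, $\pi(W)\leq\gamma^{-|T|}\pi(W\cup T)$. Since $2y\Lambda/(x\gamma)=1/80$, the last sum is at most
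\begin{equation}\label{eq:step2}
80^{-j}\ \E\sum_{(W,T)}\pi(W\cup T)\,\one[T\text{ is $W$-critical in }H].
\end{equation}

\emph{Step 3: counting critical sets.} Fix an outcome of $H$. If $H[U]$ has an independent transversal, then this transversal lies in every family $\cI(H,Z)$, so no nonempty set is critical and the sum in \eqref{eq:step2} is zero. Otherwise, group the terms according to $Z=W\cup T$. If $Z$ arises from a nonzero term, fix one $I\in\cI(H,Z)$. Every nonzero term with $W\cup T=Z$ has $T\subseteq I\setminus U$ and $W=Z\setminus T$, so there are at most $2^{4j}$ such terms. As $\sum_Z\pi(Z)=1$, the sum in \eqref{eq:step2} is at most $16^j$.

Consequently, \eqref{eq:step2} is at most $5^{-j}\,\P(H[U]\text{ has no independent transversal})$. Averaging over $U$ proves Claim~\ref{cl:step}.
\end{proof}

\subsection{Restrictions of random matchings}

\noindent To verify \ref{A2}, we work with only a part of each list. The restriction of a random perfect matching to such parts changes little in distribution when one pair is deleted.

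\begin{lem}\label{lem:window}
Let $2w<k$. Take a uniformly random perfect matching between two sets of size $k$, and let $M$ be the set of its edges between two fixed subsets of size $w$, one on each side. Then every matching $F$ between these subsets has $\P(M=F)>0$, and for every pair $z\notin F$ between them,
\[
r(F,z)\,:=\,\frac{\P(M=F\cup\{z\})}{\P(M=F)}\,\leq\,\frac1{k-2w}.
\]
\end{lem}

\begin{proof}
Let $|F|=i$. To obtain $M=F$, the $w-i$ uncovered elements of the first subset must be matched to elements outside the second subset. After that, the remaining $k-w$ elements on each side can be matched arbitrarily. Thus
\[
\P(M=F)\,=\,\frac{(k-w)!}{(k-2w+i)!}\cdot\frac{(k-w)!}{k!}.
\]
So $r(F,z)=1/(k-2w+i+1)$ if $F\cup\{z\}$ is a matching, and $r(F,z)=0$ otherwise.
\end{proof}

\subsection{DP-colorability with probability close to \texorpdfstring{$1$}{1}}

\begin{restated}{Theorem~\ref{thm:main}}
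Let $G$ be a graph with $n$ vertices and maximum density $\rho$, and let $k$ be a positive integer. Then $G$ is $k$-DP-colorable with probability at least $1-6n\exp(-ke^{-\rho/k}/40000)$.
\end{restated}

\begin{proof}
Write $V=V(G)$ and $\mu=ke^{-\rho/k}$. There is nothing to prove unless $\mu>40000$, so assume this. Then also $k>40000$. We record that
\begin{equation}\label{eq:rho}
\rho+1\,\leq\,k(1+\rho/k)\,\leq\,ke^{\rho/k}\,=\,k^2/\mu.
\end{equation}
Let $w=\lfloor k/4\rfloor$, and let $H$ be the subgraph of the random cover induced by $V\times[w]$. This random graph is symmetric. We apply Lemma~\ref{lem:removal} with
\[
U_0=\emptyset,\qquad X=V\times[w-1],\qquad Y=V\times\{w\},\qquad\cS=2^V,\qquad\Lambda=e^{\rho/k+2}.
\]
Thus $x=w-1\geq k/5$ and $y=1$. Since $Y$ is an independent transversal of $H^-$, condition \ref{A1} holds for any choice of $\cA$.

For an edge $f=uv$ of $G$, let $M_f$ be the matching of $H$ between the lists of $u$ and $v$, and let $z_f$ be the pair $(u,w)(v,w)$. Set $M_f^-=M_f\setminus\{z_f\}$. For every matching $F$ between these lists with $z_f\notin F$, we have
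\begin{equation}\label{eq:ratio}
\P(M_f^-=F)\,=\,\big(1+r(F,z_f)\big)\,\P(M_f=F).
\end{equation}
The random variables $r_f=r(M_f^-,z_f)$ are independent, and they lie in $[0,2/k]$ by Lemma~\ref{lem:window}. By \eqref{eq:ratio},
\[
\E\,r_f\,\leq\,\Big(1+\frac2k\Big)\sum_{F\not\ni z_f}r(F,z_f)\,\P(M_f=F)\,=\,\Big(1+\frac2k\Big)\P(z_f\in M_f)\,=\,\frac1k+\frac2{k^2}.
\]

Orient $G$ so that all out-degrees are at most $\lceil\rho\rceil\leq\rho+1$. Let $R_v$ be the sum of $r_f$ over the edges $f$ leaving $v$. By \eqref{eq:rho},
\[
\E R_v\,\leq\,\frac\rho k+\frac1k+\frac2\mu\,\leq\,\frac\rho k+1.
\]
Let $\cA$ be the event that $R_v\leq\rho/k+2$ for all $v\in V$. Hoeffding's inequality and \eqref{eq:rho} give
\[
\P(\overline{\cA})\,\leq\,n\exp\left(-\frac{k^2}{2(\rho+1)}\right)\,\leq\,ne^{-\mu/2}.
\]

We now check \ref{A2}. Let $T\subseteq Y$ have support $S$, and let $F$ be a graph on $X\cup T$ for which the left side of \ref{A2} is positive. Denote by $F_f$ the part of $F$ that corresponds to $f\in E(G)$. Each of $H[X\cup T]$ and $H^-[X\cup T]$ consists of independent parts, one for each $f\in E(G)$. If $f\in E(G[S])$, these parts are $M_f$ and $M_f^-$, respectively. For all other $f$ they coincide. So \eqref{eq:ratio} gives
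\[
\frac{\P(H^-[X\cup T]=F)}{\P(H[X\cup T]=F)}\,=\,\prod_{f\in E(G[S])}\big(1+r(F_f,z_f)\big)\,\leq\,\exp\Bigg(\sum_{f\in E(G[S])}r(F_f,z_f)\Bigg).
\]
By the choice of $F$, some outcome in $\cA$ has $H^-[X\cup T]=F$. For that outcome, $r(F_f,z_f)=r_f$ for all $f\in E(G[S])$. Every such edge leaves a vertex of $S$, so the last sum is at most $\sum_{v\in S}R_v\leq(\rho/k+2)|S|$. This proves \ref{A2}.

By Lemma~\ref{lem:removal}, the probability that $H$ has no independent transversal is at most
\[
2ne^{-\mu/2}+4n\exp\left(-\frac{\mu}{5000e^2}\right)\,\leq\,6n\exp\left(-\frac\mu{40000}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For (i), note that $ke^{-\rho/k}$ increases with $k$. Hence $k\geq(1+\epsilon)\rho/\ln\rho$ implies $ke^{-\rho/k}\geq\rho^{\epsilon/(1+\epsilon)}/\ln\rho$. Since $\rho\geq\ln^Cn$ and $C\epsilon/(1+\epsilon)>1$, this is $\omega(\ln n)$, and Theorem~\ref{thm:main} applies.

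For (ii), let $d=\lceil\ln^{1+1/\epsilon}n\rceil+1$ and $k=\lceil(1+\epsilon)d/\ln d\rceil$. The maximum density $\rho$ of $K_{d,n-d}$ satisfies $\ln^Cn\leq\rho\leq d$, so $k\geq(1+\epsilon)\rho/\ln\rho$. On the other hand, $d/k=(\ln d)/(1+\epsilon)-o(1)$, and therefore
\[
ke^{-d/k}\,=\,O\big(d^{\epsilon/(1+\epsilon)}/\ln d\big)\,=\,o(\ln n).
\]
Proposition~\ref{pro:lower} finishes the proof.
\end{proof}

\section{DP-colorability at lower densities}\label{sec:signed}

\subsection{A Second Moment argument with signed weights}

\noindent In this section it is convenient to make the conflicts independent. For $\tau>0$, let $\Hbin(G,w,\tau)$ be the random graph on $V(G)\times[w]$ in which each pair $(u,i)(v,j)$ with $uv\in E(G)$ is an edge with probability $\tau/(1+\tau)$, independently of all other pairs. Its lists are the sets $\{v\}\times[w]$. It need not be a cover, but it is symmetric.

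\begin{lem}\label{lem:coupling}
If $k-2w\geq1/\tau$, then the subgraph of $\mathcal H(G,k)$ induced by $V(G)\times[w]$ can be coupled with $\Hbin(G,w,\tau)$ so that the former is a subgraph of the latter.
\end{lem}

\begin{proof}
Consider a pair of colors in the induced subgraph. By Lemma~\ref{lem:window}, given the status of all other pairs in this subgraph, it is an edge with probability at most $\tau/(1+\tau)$. By averaging, the same holds given the status of any set of other pairs. Now expose the pairs one at a time, using the same uniform random number in $[0,1]$ to decide a pair in both graphs.
\end{proof}

The next lemma produces a coloring outside an exceptional set of vertices. This set belongs to any prescribed down-set at least as often as a sparse random set does.

\begin{lem}\label{lem:signed}
Let $G$ be a graph with vertex set $V$, maximum density $\rho$, and maximum degree $\Delta$. Let $\ell$ and $y$ be positive integers, $\tau>0$, and $\beta\in(0,1)$. Let $\cS\subseteq2^V$ be a down-set, and let $q$ be the probability that a $\beta$-random subset of $V$ belongs to $\cS$.
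\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{S1} Let $H=\Hbin(G,\ell+y,\tau)$, let $Y$ consist of $y$ fixed colors from each list, and obtain $H^-$ from $H$ by deleting the edges inside $Y$. Suppose that no vertex of $G$ has more than $D$ neighbors in any member of $\cS$, and that
\[
\beta\ell\,\geq\,2\exp\left(\tau\rho+\tau D+\frac{3\tau\Delta}{\beta y}\right).
\]
Then with probability at least $q$, the graph $H^-$ has an independent transversal $I$ such that the support of $I\cap Y$ belongs to $\cS$.
\item\label{S2} Suppose that $\beta\ell>2e^{\tau\rho}$. Then with probability at least $q$, the graph $\Hbin(G,\ell,\tau)$ has an independent partial transversal with support $V\setminus S$ for some $S\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$, $Y$, and $H^-$ be as in \ref{S1}, for now without any assumption on the parameters. For $S\subseteq V$, let $\Phi_S$ be the set of maps $\phi$ on $V$ with $\phi(v)\in L(v)\cap Y$ for $v\in S$ and $\phi(v)\in L(v)\setminus Y$ for $v\notin S$. Let $E_S=E(G)\setminus E(G[S])$, and define
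\[
Z_S\,=\,\frac1{|\Phi_S|}\sum_{\phi\in\Phi_S}\ \prod_{uv\in E_S}(1+\tau)\,\one[\phi(u)\phi(v)\notin E(H)].
\]
Then $Z_S\neq0$ exactly when $H^-$ has an independent transversal $I$ such that $I\cap Y$ has support $S$. Each factor in the product has mean $1$ and second moment $1+\tau$, and factors belonging to different pairs of colors are independent. In particular, $\E Z_S=1$.

For $\phi\in\Phi_S$ and $\phi'\in\Phi_{S'}$, the two products share one factor for each edge of $E_S$ at both of whose ends $\phi$ and $\phi'$ agree. The expectation of their product is therefore $\sum_{F\subseteq E_S}\tau^{|F|}\one[\phi=\phi'\text{ on }V(F)]$, where $V(F)$ is the set of ends of the edges in $F$. Uniformly random $\phi$ and $\phi'$ agree at a vertex $v$ with probability $1/y$ if $v\in S\cap S'$, with probability $1/\ell$ if $v\notin S\cup S'$, and never otherwise. These agreements are independent. Hence
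\begin{equation}\label{eq:cov}
\E(Z_SZ_{S'})\,=\,\sum_{A\subseteq S\cap S'}\ \sum_{B\subseteq V\setminus(S\cup S')}\kappa(A,B),\qquad\text{where}\quad\kappa(A,B)=y^{-|A|}\ell^{-|B|}\sum_F\tau^{|F|},
\end{equation}
and the last sum is over all $F\subseteq E(G)$ with $V(F)=A\cup B$ that have no edge inside $A$.

Let $d_B(u)$ be the number of neighbors of $u$ in $B$. Each such $F$ consists of a subset of $E(G[B])$ and, for each $u\in A$, a nonempty set of edges from $u$ to $B$. Since $(1+\tau)^d-1\leq\tau de^{\tau d}$, we obtain
\begin{equation}\label{eq:kappa}
0\,\leq\,\kappa(A,B)\,\leq\,\left(\frac{e^{\tau\rho}}\ell\right)^{|B|}\prod_{u\in A}\frac{\tau d_B(u)\,e^{\tau d_B(u)}}{y}.
\end{equation}
We will show that the conclusion of \ref{S1} holds whenever
\begin{equation}\label{eq:criterion}
\sum_{\substack{A\in\cS\\A\cap B=\emptyset}}\left(\frac3\beta\right)^{|A|}\kappa(A,B)\,\leq\,\left(\frac\beta2\right)^{|B|}\qquad\text{for all }B\subseteq V.
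\end{equation}

On a separate probability space, let $R$ be a $\beta$-random subset of $V$. Put $g=\one[R\in\cS]$ and $\xi_v=1-\one[v\in R]/\beta$. The variables $\xi_v$ are independent, with mean $0$ and variance $(1-\beta)/\beta\leq1/\beta$. For $J\subseteq V$, let $g_J=\E\big(g\prod_{v\in J}\xi_v\big)$. The products $\prod_{v\in J}\xi_v$ are orthogonal, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{J\subseteq V}\beta^{|J|}g_J^2\,\leq\,\E g^2\,=\,q.
\end{equation}
Define real numbers $c_S$ and a random variable $Z$ by
\[
c_S\,=\,\E\Bigg(g\prod_{v\in S}(1-\xi_v)\prod_{v\notin S}\xi_v\Bigg),\qquad Z\,=\,\sum_{S\subseteq V}c_SZ_S.
\]
For disjoint $A,B\subseteq V$, summing over the choices at the vertices outside $A\cup B$ yields
\[
c(A,B)\,:=\,\sum_{A\subseteq S\subseteq V\setminus B}c_S\,=\,\E\Bigg(g\prod_{v\in A}(1-\xi_v)\prod_{v\in B}\xi_v\Bigg)\,=\,\sum_{A'\subseteq A}(-1)^{|A'|}g_{A'\cup B}.
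\]
The product $g\prod_{v\in A}(1-\xi_v)$ vanishes unless $A\subseteq R\in\cS$. As $\cS$ is a down-set, it follows that $c(A,B)=0$ for $A\notin\cS$. In particular, $c_S=c(S,V\setminus S)=0$ for $S\notin\cS$. Also $\E Z=c(\emptyset,\emptyset)=q>0$. By the Cauchy--Schwarz inequality,
\[
c(A,B)^2\,\leq\,\Big(1+\frac2\beta\Big)^{|A|}\sum_{A'\subseteq A}\Big(\frac\beta2\Big)^{|A'|}g_{A'\cup B}^2\,\leq\,\Big(\frac3\beta\Big)^{|A|}\sum_{J\supseteq B}\Big(\frac\beta2\Big)^{|J\setminus B|}g_J^2.
\]
Combining this with \eqref{eq:cov}, \eqref{eq:criterion}, and \eqref{eq:bessel}, we get
\[
\E Z^2\,=\,\sum_{B\subseteq V}\sum_{\substack{A\in\cS\\A\cap B=\emptyset}}\kappa(A,B)\,c(A,B)^2\,\leq\,\sum_{B\subseteq V}\sum_{J\supseteq B}\Big(\frac\beta2\Big)^{|J|}g_J^2\,=\,\sum_{J\subseteq V}\beta^{|J|}g_J^2\,\leq\,q.
\]
Thus $\P(Z\neq0)\geq(\E Z)^2/\E Z^2\geq q$. If $Z\neq0$, then $Z_S\neq0$ for some $S\in\cS$. So \eqref{eq:criterion} does imply the conclusion of \ref{S1}.

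Now assume the hypotheses of \ref{S1}. For $A\in\cS$ disjoint from $B$ we have $\sum_{u\in A}d_B(u)\leq D|B|$. Also $\sum_{u\in V}d_B(u)\leq\Delta|B|$. By \eqref{eq:kappa}, the left side of \eqref{eq:criterion} is at most
\[
\left(\frac{e^{\tau\rho+\tau D}}\ell\right)^{|B|}\prod_{u\in V}\left(1+\frac{3\tau d_B(u)}{\beta y}\right)\,\leq\,\left(\frac1\ell\exp\Big(\tau\rho+\tau D+\frac{3\tau\Delta}{\beta y}\Big)\right)^{|B|}\,\leq\,\Big(\frac\beta2\Big)^{|B|}.
\]
This proves \ref{S1}.

For \ref{S2}, let $y\to\infty$ with everything else fixed. If $B=\emptyset$, both sides of \eqref{eq:criterion} equal $1$. If $B\neq\emptyset$, the left side tends to $\kappa(\emptyset,B)\leq(e^{\tau\rho}/\ell)^{|B|}<(\beta/2)^{|B|}$. So \eqref{eq:criterion} holds for large $y$. The colors outside $Y$ induce a copy of $\Hbin(G,\ell,\tau)$, and $I\setminus Y$ is the required partial transversal.
\end{proof}

\subsection{DP-colorability of nearly regular graphs}

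\noindent We now combine Lemmas~\ref{lem:removal} and~\ref{lem:signed}. The latter confines the auxiliary colors to a set that spans few edges, which lets us apply the former with $\Lambda=2$.

\begin{restated}{Theorem~\ref{thm:regular}}
For all $\epsilon\in(0,1)$ and $\eta\in(0,\epsilon/6)$ there is $\rho_0$ with the following property. Let $G$ be an $n$-vertex graph with maximum density $\rho\geq\rho_0$ and $\Delta(G)\leq\rho^{1+\eta}$, and let $k\geq(1+\epsilon)\rho/\ln\rho$ be an integer. Then $G$ is $k$-DP-colorable with probability at least $1-n\exp(-\rho^{1-5\eta})$.
\end{restated}

\begin{proof}
Asymptotic notation refers to $\rho\to\infty$ with $\epsilon$ and $\eta$ fixed. Set
\[
\ell=x=\left\lfloor\frac\rho{\ln^2\rho}\right\rfloor,\quad y=\lceil\rho^{4\eta}\rceil,\quad\beta=\rho^{-2\eta},\quad D=2\rho^{1-\eta},\quad\tau=\Big(1-\frac\epsilon3\Big)\frac{\ln\rho}\rho,
\]
and let $w=\ell+x+y$. Since $w=o(\rho/\ln\rho)$ and $(1+\epsilon/2)(1-\epsilon/3)\geq1$, we have $k-2w\geq(1+\epsilon/2)\rho/\ln\rho\geq1/\tau$. By Lemma~\ref{lem:coupling}, it suffices to find an independent transversal in $H=\Hbin(G,w,\tau)$. Partition the colors into sets $U_0$, $X$, and $Y$ containing $\ell$, $x$, and $y$ colors from each list, respectively.

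Let $\cS$ be the down-set of all $S\subseteq V(G)$ such that every vertex of $G$ has at most $D$ neighbors in $S$. Since $\beta\Delta(G)\leq D/2$, Chernoff's inequality shows that a $\beta$-random set belongs to $\cS$ with probability at least $1-ne^{-D/6}$. Both $\tau D$ and $\tau\Delta(G)/(\beta y)$ are $O(\rho^{-\eta}\ln\rho)=o(1)$. Moreover, $e^{\tau\rho}=\rho^{1-\epsilon/3}=o(\beta\ell)$, because $2\eta<\epsilon/3$. So Lemma~\ref{lem:signed}\ref{S1} applies to $H[U_0\cup Y]$. Let $\cA$ be the event in its conclusion. Then $\P(\overline{\cA})\leq ne^{-D/6}$, and \ref{A1} holds.

Let $T$ be admissible with support $S$. The graph $H^-[U_0\cup X\cup T]$ has the distribution of $H[U_0\cup X\cup T]$ conditioned on $T$ being independent. The probability that $T$ is independent is
\[
(1+\tau)^{-|E(G[S])|}\,\geq\,e^{-\tau D|T|}\,\geq\,2^{-|T|}.
\]
Thus \ref{A2} holds with $\Lambda=2$. By Lemma~\ref{lem:removal}, the probability that $H$ has no independent transversal is at most
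\[
2ne^{-D/6}+4n\exp\left(-\frac{x}{2000y}\right)\,\leq\,n\exp(-\rho^{1-5\eta})
\]
for all large enough $\rho$.
\end{proof}

\subsection{Fractional DP-colorability based on maximum density}\label{subsec:frac}

\begin{restated}{Theorem~\ref{thm:frac}}
For every $\epsilon>0$ there is $\rho_0$ such that, if $G$ has maximum density $\rho\geq\rho_0$ and $k\geq(1+\epsilon)\rho/\ln\rho$, then $p^*(G,k)=1$.
\end{restated}

\begin{proof}
We may assume that $\epsilon<1$. Let $n=|V(G)|$, $\ell=\lfloor\rho/\ln^2\rho\rfloor$, and $\beta=1/\ln\rho$. For a positive integer $m$, set
\[
b=\lceil(1-2\beta)m\rceil,\qquad a=\lfloor kb\rfloor,\qquad\tau=\Big(1-\frac\epsilon3\Big)\frac{\ln\rho}{m\rho}.
\]
Then $1\leq a/b\leq k$. If $\rho$ is large in terms of $\epsilon$, then for all $m$,
\[
a-2m\ell\,\geq\,m\big((1-2\beta)k-1-2\ell\big)\,\geq\,m\Big(1+\frac\epsilon2\Big)\frac\rho{\ln\rho}\,\geq\,\frac1\tau.
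\]
By Lemma~\ref{lem:coupling}, the cover $\mathcal H(G,a)$ is at least as likely to have an independent $b$-fold transversal as $\Hbin(G,m\ell,\tau)$ is.

Form a graph $G_m$ by replacing each vertex of $G$ with $m$ pairwise nonadjacent copies, and each edge with a complete bipartite graph. Splitting each list into $m$ blocks of size $\ell$ identifies $\Hbin(G,m\ell,\tau)$ with $\Hbin(G_m,\ell,\tau)$. The graph $G_m$ inherits from $G$ an orientation with out-degrees at most $m(\rho+1)$, so $\rho(G_m)\leq m(\rho+1)$. For large $\rho$, this gives
\[
2e^{\tau\rho(G_m)}\,\leq\,4\rho^{1-\epsilon/3}\,<\,\beta\ell.
\]
Let $\cS$ be the down-set of subsets of $V(G_m)$ that contain at most $2\beta m$ copies of each vertex of $G$. By Lemma~\ref{lem:signed}\ref{S2} and Chernoff's inequality, with probability at least $1-ne^{-\beta m/3}$ there is an independent partial transversal whose support contains at least $(1-2\beta)m$ copies of each vertex. It has at least $b$ colors in each of the original lists, so it contains an independent $b$-fold transversal. Therefore $p^*(G,k)\geq1-ne^{-\beta m/3}$, and we let $m\to\infty$.
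\end{proof}

\section{DP-thresholds}\label{sec:thresholds}

\noindent We begin with a consequence of Theorem~\ref{thm:main}. Consider $n$-vertex graphs of maximum density $\rho\leq d$, where $n\to\infty$ and $z:=d/\ln n\to\infty$. If $\epsilon>0$ is fixed and $k\geq(1+\epsilon)d/\ln z$, then
\begin{equation}\label{eq:upper}
ke^{-\rho/k}\,\geq\,ke^{-d/k}\,\geq\,\frac{z^{\epsilon/(1+\epsilon)}}{\ln z}\,\ln n\,=\,\omega(\ln n).
\end{equation}
So these graphs are $k$-DP-colorable with probability tending to $1$.

\begin{proof}[Proof of Corollary~\ref{cor:bip}]
Let $z=d/\ln n$. The case $k\geq(1+\epsilon)d/\ln z$ is covered by \eqref{eq:upper}. If $k\leq d/\ln z$, then for large $n$ we have $2k\leq d$ and
\[
ke^{-d/k}\,\leq\,\frac d{z\ln z}\,=\,\frac{\ln n}{\ln z}\,\leq\,\frac{\ln n}{12}.
\]
By Proposition~\ref{pro:lower}, the probability of $k$-DP-colorability then tends to $0$.
\end{proof}

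\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Proposition~1.1 of~\cite{BDKM} states that a graph of maximum density $\rho\geq\exp(e/\epsilon)$ is $k$-DP-colorable with probability at most $\epsilon$ whenever $1\leq k\leq\rho/\ln\rho$. Hence $p_\lambda\to0$ if $k_\lambda\leq t(\lambda)$ for all large $\lambda$. It remains to prove the positive direction in (i)--(iii) and to construct the examples in (iv).

Suppose that $\liminf c_\lambda>1$. Then $\ln(\rho_\lambda/\ln n_\lambda)=(1-1/c_\lambda)\ln\rho_\lambda\to\infty$. By \eqref{eq:upper} with $d=\rho_\lambda$, we have $p_\lambda\to1$ whenever, for some fixed $\epsilon>0$ and all large $\lambda$,
\[
k_\lambda\,\geq\,(1+\epsilon)\,\frac{c_\lambda}{c_\lambda-1}\,t(\lambda).
\]
The factor $c_\lambda/(c_\lambda-1)$ is eventually bounded, which gives (i). It tends to $1$ if $c_\lambda\to\infty$, which gives (ii).

For (iii), fix $\epsilon\in(0,1)$ and choose $\eta\in(0,\epsilon/6)$ with $(1-5\eta)\liminf c_\lambda>1$. Then $\rho_\lambda^{1-5\eta}=\omega(\ln n_\lambda)$, and $\Delta(G_\lambda)\leq\rho_\lambda^{1+\eta}$ for large $\lambda$. By Theorem~\ref{thm:regular}, $p_\lambda\to1$ whenever $k_\lambda\geq(1+\epsilon)t(\lambda)$ for all large $\lambda$.

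For (iv), take the graphs $K_{d,n-d}$ with $d=\lceil\ln^cn\cdot\ln\ln n\rceil$, indexed by large $n$. Their maximum density is $(1+o(1))d$, so $c_n\to c$ and $t(n)=(1+o(1))d/\ln d$. By Corollary~\ref{cor:bip}, they have the sharp DP-threshold function $d/\ln(d/\ln n)$. Its ratio to $t(n)$ tends to $c/(c-1)>1$ if $c>1$, and to infinity if $c=1$.
\end{proof}

\begin{thebibliography}{BDKM23}
\small

\bibitem[ALWZ21]{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem[AK24]{AK} V. Ashvinkumar and C. Kenney. Palette sparsification via FKNP. arXiv:2408.12835.

\bibitem[Bel23]{Bell} T. Bell. The Park--Pham theorem with optimal convergence rate. \emph{Electron. J. Combin.} 30(2) (2023).

\bibitem[Ber16]{B16} A. Bernshteyn. The asymptotic behavior of the correspondence chromatic number. \emph{Discrete Math.} 339 (2016), 2680--2692.

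\bibitem[Ber19]{B19} A. Bernshteyn. The Johansson--Molloy theorem for DP-coloring. \emph{Random Structures Algorithms} 54 (2019), 653--664.

\bibitem[BDKM23]{BDKM} A. Bernshteyn, D. Dominik, H. Kaul, and J. A. Mudrock. DP-coloring of graphs from random covers. arXiv:2308.13742.

\bibitem[BKZ20]{BKZ} A. Bernshteyn, A. Kostochka, and X. Zhu. Fractional DP-colorings of sparse graphs. \emph{J. Graph Theory} 93 (2020), 203--221.

\bibitem[CK20]{CK} S. Cambie and R. J. Kang. Independent transversals in bipartite correspondence-covers. arXiv:2009.05428.

\bibitem[DNR26]{DNR} A. Dhawan, H. Nguyen, and R. A. Rathi. Fractional DP-colorings of $d$-degenerate locally sparse graphs. arXiv:2609.10978.

\bibitem[DP18]{DP} Z. Dvo\v{r}\'ak and L. Postle. Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8. \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

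\bibitem[DY23]{DY} Z. Dvo\v{r}\'ak and L. Yepremyan. Correspondence coloring of random graphs. arXiv:2307.15048.

\bibitem[FW26]{FW} X. Fang and T. Wang. A note on a result of Chen Li: the thinning problem via the kernel method. arXiv:2609.18458.

\bibitem[FKNP21]{FKNP} K. Frankston, J. Kahn, B. Narayanan, and J. Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem[Hak65]{Hak} S. L. Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.} 279 (1965), 290--308.

\bibitem[Li26]{Li} C. Li. On $p$-spread measures. arXiv:2609.08967.

\bibitem[MNSZ22]{MNSZ} E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik. A second moment proof of the spread lemma. arXiv:2209.11347.

\bibitem[Ope26]{OAI} OpenAI. Correspondence coloring graphs with a forbidden clique. Preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem[PP24]{PP} J. Park and H. T. Pham. A proof of the Kahn--Kalai conjecture. \emph{J. Amer. Math. Soc.} 37 (2024), 235--243.

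\bibitem[PT26]{PT} J. Park and M. Talagrand. AI's solution of Conjecture 9.1. arXiv:2609.33644.

\end{thebibliography}

\end{document}
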